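\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newtheorem{ThmAlpha}{Theorem}
\renewcommand{\theThmAlpha}{\Alph{ThmAlpha}}

\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ter}[equation]{Terminology}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Cons}[equation]{Construction}
\newtheorem*{Que*}{Question}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
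\DeclareMathOperator{\divi}{div}
\newcommand{\an}{^{\mathrm{an}}}
\newcommand{\inv}{^{-1}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-Noetherian algebraic spaces in codimension one]{Non-Noetherian separated algebraic spaces \\ in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A separated Noetherian algebraic space is a scheme in codimension one. We determine whether the Noetherian hypothesis can be dropped, and find that the answer depends on the cardinality of the ground field. At points with uncountable residue field the statement holds with no finiteness assumption. Over every countable field, on the other hand, we construct a separated algebraic space with two points which is not a scheme and a separated scheme with three points which is not affine. These examples come from a failure of weak approximation for two one-dimensional local domains which together generate their common field of fractions. The construction uses potential theory on the curves in a Berkovich torus.
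\end{abstract}

\maketitle

{
\hypersetup{linkcolor=black}
\tableofcontents
}

\section{Introduction}
One of the basic facts about algebraic spaces is that a separated locally Noetherian algebraic space is a scheme near each of its points of codimension at most one \cite[Tag~0ADD]{stacks}. In particular, separated algebraic curves are schemes \cite[Chapter~V]{Knutson71}. Behind this lies a statement about schemes: finitely many points of codimension at most one in a separated Noetherian scheme have a common affine neighborhood \cite[Tag~09NN]{stacks}. Both statements fail in codimension two. For recent work on the difference between schemes and algebraic spaces of finite type, see \cite{Schroer21,FHWZ24}. In this paper we answer the following question, for which we know of neither a proof nor a counterexample in the literature.

\begin{Que*}
Is every separated algebraic space a scheme in codimension one? Do finitely many points of codimension at most one in a separated scheme always lie in an affine open subscheme?
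\end{Que*}

The first case is a problem in commutative algebra. Let $B_1$ and $B_2$ be one-dimensional local domains with the same fraction field $K$, and glue their spectra along the generic point. The resulting scheme is separated if and only if the compositum $B_1B_2$ equals $K$, and it is affine if and only if $B_1+B_2=K$ (Lemma~\ref{lem:two-rings}). We are therefore asking for the approximation theorem
\begin{equation}\label{eq:approx}
B_1B_2=K \quad\Longrightarrow\quad B_1+B_2=K.
\end{equation}
For two valuation rings this is weak approximation for inequivalent absolute values. Prekowitz \cite{Prekowitz73} treated the case in which one of the two rings is a valuation ring, and the Noetherian case is contained in \cite[Tag~09NN]{stacks}.
\[ \ast \ast \ast \]

Our main result is that \eqref{eq:approx} is false, and that both parts of the question have a negative answer. Throughout the paper, finite sets count as countable.

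\begin{ThmAlpha}[Theorem~\ref{thm:counterexample}]\label{thm:a}
Let $k$ be a countable field and let $K=k(t,z,w)$ be the rational function field in three variables.
\begin{enumerate}
\item There are one-dimensional local $k$-subalgebras $B_1,B_2\subset K$, with residue field $k$ and fraction field $K$, such that $B_1B_2=K$ and $B_1+B_2\neq K$.
\item There is a separated integral $k$-scheme of dimension one which has three points and is not affine.
\item There is a separated algebraic space over $k$ of dimension one which has two points and is not a scheme.
\end{enumerate}
\end{ThmAlpha}

These examples are as small as possible, since a scheme with at most two points is affine and a separated algebraic space with one point is a scheme. The countability assumption cannot be avoided:

\begin{ThmAlpha}[Theorem~\ref{thm:uncountable}]\label{thm:b}
Let $X$ be a separated algebraic space and let $\Sigma$ be a finite set of points of $X$ with uncountable residue fields. Suppose that each point of $\Sigma$ either has codimension at most one or has only finitely many generizations. Then $\Sigma$ is contained in an affine open subscheme of $X$.
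\end{ThmAlpha}

No condition on the number of irreducible components is imposed here. Together the two theorems give a complete answer over a field:

\begin{ThmAlpha}[Corollary~\ref{cor:dichotomy}]\label{thm:c}
For a field $k$ the following are equivalent:
\begin{enumerate}
\item Every separated algebraic space over $k$ is a scheme in a neighborhood of each point of codimension at most one.
\item In every separated $k$-scheme, each finite set of points of codimension at most one has an affine open neighborhood.
\item Every separated $k$-scheme with finitely many points is affine.
\item The field $k$ is uncountable.
\end{enumerate}
\end{ThmAlpha}
\[ \ast \ast \ast \]

Let us describe the proof of Theorem~\ref{thm:a}. A compact set $W$ of absolute values on $K$ extending the $t$-adic one on $k(t)$ determines a one-dimensional local domain, whose maximal ideal consists of the elements that are smaller than $1$ on $W$. We need several such sets, any two of which are separated by the size of a monomial, but on which no element of $K$ is close to different constants. We start from four regions in a two-dimensional Berkovich torus, lying over four quadrants of $\bbR^2$ arranged in a pinwheel. In order to obtain absolute values on the \emph{field} $K$, we have to delete from these regions a neighborhood of every curve defined over $k(t)$. The difficulty is to do so without losing the obstruction given by the pinwheel.

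We record the obstruction by a compactly supported function $\varphi\ge0$ which is almost subharmonic along every curve. An energy estimate shows that every piece of a curve inside $\{\varphi>0\}$ must reach one of the four regions (Proposition~\ref{prop:pinwheel}). This is exactly the hypothesis that Runge's theorem needs in order to modify $\varphi$ so that it vanishes near a given curve (Proposition~\ref{prop:remove}). The constant in the energy estimate is unaffected by the modification, so the curves can be deleted one after another.

Several ingredients have classical models. The pinwheel is a standard example of a non-regular polyhedral configuration; see \cite{DRS10}. The complex analytic prototype of our four regions is Kallin's example of three disjoint polydiscs whose union is not polynomially convex \cite{Kallin65}. Nontrivial hulls which avoid countably many hypersurfaces were constructed by Stolzenberg \cite{Stolzenberg63}, Duval and Levenberg \cite{DuvalLevenberg97}, and Izzo \cite{Izzo20}. The additional requirement in our situation is that the pieces be pairwise separated. Finally, the passage from part (b) to part (c) of Theorem~\ref{thm:a} is the familiar device of identifying two points that have no common affine neighborhood; see \cite{Ferrand03,Schroer21}.
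\[ \ast \ast \ast \]

Section~\ref{sec:pre} collects what we need about analytic curves. The energy estimate is proved in Section~\ref{sec:pinwheel}, and Section~\ref{sec:remove} explains how to delete one curve. Theorem~\ref{thm:a} is deduced in Section~\ref{sec:examples}. Section~\ref{sec:uncountable} contains the proof of Theorem~\ref{thm:b}, which is independent of the earlier sections, and that of Theorem~\ref{thm:c}.

\section{Preliminaries on analytic curves}\label{sec:pre}

\begin{Not}
Let $k$ be a field and let $F$ be the completion of an algebraic closure of $k(\!(t)\!)$, normalized so that $\log|t|=-1$. Let $\bbT=\Spec F[z^{\pm1},w^{\pm1}]$ and let $\bbT\an$ be its analytification \cite{Berkovich90}. This is a locally compact Hausdorff space in which the $F$-points are dense. The map
\[
h=(x,y)\coloneqq(\log|z|,\log|w|)\colon\bbT\an\to\bbR^2
\]
is continuous and proper. The weighted Gauss norms define a continuous section of $h$, and no nonzero Laurent polynomial vanishes at any point of this section. For a real number $r$ we write $r_+=\max(r,0)$.
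\end{Not}

\begin{Ter}
A \emph{curve} is the normalization $C$ of an integral one-dimensional closed subscheme $V\subset\bbT$. We write $\overline C$ for its smooth completion and call the points of $\overline C\setminus C$ \emph{punctures}. The space $C\an$ is connected, locally connected and not compact, and the map $C\an\to\bbT\an$ is proper with image $V\an$. Functions on $\bbT\an$ are pulled back to $C\an$ without change of notation.
\end{Ter}

\begin{Rec}\label{rec:skeleta}
We use the following facts from \cite{BPR13}. The space $\overline C{}\an$ contains a directed family of finite connected metric graphs $\Gamma$, called \emph{skeleta}. The complement of $\Gamma$ is a disjoint union of open discs, each attached to one point of $\Gamma$, and collapsing them defines a retraction $\tau\colon\overline C{}\an\to\Gamma$. The images of the $F$-points are dense in~$\Gamma$. As $\Gamma$ varies, the discs containing a given $F$-point form a basis of neighborhoods of that point.

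Let $g$ be a nonzero rational function on $\overline C$. Then $\log|g|$ is piecewise affine on~$\Gamma$. If $\Delta_\Gamma$ denotes the measure whose mass at a point is the sum of the outgoing slopes along $\Gamma$, then the slope formula \cite[Theorem~5.15]{BPR13} gives
\begin{equation}\label{eq:slope}
\Delta_\Gamma\log|g|=\tau_*\divi(g).
\end{equation}
On a disc of $\overline C{}\an\setminus\Gamma$ containing no pole of $g$ we have $|g|\le|g|\circ\tau$. If the disc contains no zero either, then $|g/g(b)-1|<1$ on it for any $F$-point $b$ of the disc.
\end{Rec}

\begin{Def}
A continuous real function $f$ on an open subset of $\bbT\an$ is \emph{tame} if, locally on $C\an$ for every curve $C$, there is a skeleton $\Gamma$ such that $f$ is locally constant outside $\Gamma$ and is piecewise polynomial on $\Gamma$ with finitely many pieces. Primes will denote derivatives with respect to arc length on $\Gamma$. We say that $f$ is \emph{harmonic} if it is piecewise affine and its outgoing slopes have sum zero at every point of every curve.
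\end{Def}

\begin{Rem}
Tameness is a local property, and it is preserved by real linear combinations and by finite maxima and minima. If $g$ is a rational function on $\bbT$ then $\log|g|$ is tame and harmonic wherever $g$ is regular and nonzero. Consequently $(\log|g|)_+$ is tame wherever $g$ is regular.
\end{Rem}

\begin{Rem}\label{rem:adapted}
Let $\varphi$ be a tame function on $\bbT\an$ with compact support and let $C$ be a curve. Extend $\varphi$ by zero to $\overline C{}\an$. By compactness, every sufficiently large skeleton $\Gamma$ has the following properties: $\varphi=\varphi\circ\tau$, the function $\varphi$ is piecewise polynomial on~$\Gamma$, and the closures of the discs containing punctures miss the support of $\varphi$. We then say that $\Gamma$ is \emph{adapted} to $\varphi$. By \eqref{eq:slope}, the outgoing slopes of $h$ along $\Gamma$ have sum zero at each point of $\Gamma$ in the support of $\varphi$.
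\end{Rem}

\begin{Rem}
The next lemma is a weak form of Runge's theorem. The proof is a standard use of the Riemann--Roch theorem in potential theory; compare \cite{Rumely89}.
\end{Rem}

\begin{Lem}\label{lem:runge}
Let $\Gamma$ be a skeleton of $\overline C{}\an$, let $Z\subset\Gamma$ be a nonempty finite union of points and closed intervals, and let $p\in\Gamma\setminus Z$. Let $a\in\overline C(F)$ be such that $\tau(a)$ and $p$ lie in the same connected component of $\Gamma\setminus Z$. Then for every effective divisor $D$ on $\overline C$ there exist $n\ge1$ and $g\in H^0(\overline C,\cO(na-D))$ such that $|g(p)|>1$ and $|g|<1$ on $\tau\inv(Z)$.
\end{Lem}

\begin{proof}
Let $\Omega$ be the component in question and let $G$ be its Green function with pole at $\tau(a)$, extended by zero to $\Gamma$. Thus $G$ is piecewise affine, it is positive on $\Omega$, and $\Delta_\Gamma G=\nu-\delta_{\tau(a)}$ for a probability measure $\nu$ on the finite boundary of $\Omega$.

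Let $\gamma$ be the genus of $\overline C$. For large $n$ choose divisors $D_n\ge D$ of degree $n-\gamma$ such that $\frac1n\tau_*D_n$ converges weakly to $\nu$. By Riemann--Roch there is a nonzero $g_n\in H^0(\overline C,\cO(na-D_n))$. Its divisor is $D_n-na$ plus an effective divisor of degree~$\gamma$. By \eqref{eq:slope}, the measures $\Delta_\Gamma(\frac1n\log|g_n|)$ converge weakly to $\Delta_\Gamma G$, and their total variation is at most $2$. On a finite metric graph a function is recovered from its Laplacian, up to a constant, by integration against a continuous kernel \cite[Chapter~3]{BakerRumely10}. Hence $\frac1n\log|g_n|$ converges uniformly to $G$ modulo constants. For large $n$ we get $\max_Z|g_n|<|g_n(p)|$, and a scalar multiple $g$ of $g_n$ satisfies $\max_Z|g|<1<|g(p)|$. No disc attached to $Z$ contains the pole $a$, so $|g|<1$ on $\tau\inv(Z)$.
\end{proof}

\section{The pinwheel}\label{sec:pinwheel}
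In this section we introduce admissible functions and prove the energy estimate.

\begin{Not}
Consider the four open quadrants
\begin{align*}
Q_1&=\{x<1,\ y>2\}, & Q_2&=\{x<-2,\ y<1\},\\
Q_3&=\{x>-1,\ y<-2\}, & Q_4&=\{x>2,\ y>-1\}
\end{align*}
in $\bbR^2$. Their closures are pairwise disjoint, and the rotation $(x,y)\mapsto(-y,x)$ permutes them cyclically. Put $Q=\bigcup_iQ_i$ and $M=\bbR^2\setminus Q$. The closed set $M$ is the union of the square $[-2,2]^2$ and four disjoint \emph{arms}, namely the half-strip $[1,2]\times[2,\infty)$ and its rotations.
\end{Not}

\begin{Cons}
Define $\theta\colon[2,\infty)\to[2,\frac52]$ by $\theta(2)=2$ and $\dot\theta(s)=(3-s)_+$, where the dot denotes the derivative in $s$. Define a vector field $\xi\colon M\to\bbR^2$ by
\[
\xi(x,y)=
\begin{cases}
(x+3y,\ y-3x) & \text{on }[-2,2]^2,\\
(x+3\theta(y),\ (2-3x)\dot\theta(y)) & \text{on }[1,2]\times[2,\infty),
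\end{cases}
\]
and extend it to the other arms so that it commutes with the rotation. This vector field is continuous and piecewise polynomial. Along any interval of a skeleton that is mapped into $M$ by $h$, we set
\[
\omega\coloneqq(\xi\circ h)'\cdot h'.
\]
This function is defined outside a finite set and does not depend on the orientation of the interval. It vanishes wherever $h$ is locally constant.
\end{Cons}

\begin{Lem}\label{lem:omega}
Over the square we have $\omega=(x')^2+(y')^2$. Over the arm $[1,2]\times[2,\infty)$ we have
\[
\omega=(x')^2+(3x-2)\,\mathbf 1_{\{2<y<3\}}\,(y')^2.
\]
Everywhere over $M$ we have $(\xi(h)\cdot h')^2\le121\,\omega$.
\end{Lem}

\begin{proof}
In both formulas the terms in $x'y'$ cancel, and the remaining terms are as stated. On the square $|\xi|^2=10(x^2+y^2)\le80$. On the arm we have $3x-2\ge1$. The first coordinate of $\xi$ is at most $10$ in absolute value there, and the second is at most $4$ and vanishes for $y\ge3$. The last assertion follows from the Cauchy--Schwarz inequality and rotational symmetry.
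\end{proof}

\begin{Not}
Let $f$ be a tame function and $c\ge0$ a continuous function on an open subset of $\bbT\an$. We write
\[
\Delta f\ge-c\,\omega\quad\text{over }M
\]
if the following two conditions hold on every curve:
\begin{enumerate}[label=(\roman*)]
\item at each point of $h\inv(M)$ the sum of all the outgoing slopes of $f$ is nonnegative;
\item along each compact interval in $h\inv(M)$ we have $f''\ge-c\,\omega$ outside a finite set.
\end{enumerate}
No condition is imposed over $Q$. From now on we fix $\eps\coloneqq10^{-3}$.
\end{Not}

\begin{Def}
Let $\sigma>0$. A tame function $f$ is \emph{$\sigma$-admissible} if
\[
\Delta f\ge-\eps\,(f-\sigma)_+\,\omega\quad\text{over }M.
\]
A \emph{cutoff} is a nonnegative function on $\bbT\an$ with compact support which is $\sigma$-admissible for some $\sigma>0$.
\end{Def}

\begin{Rem}\label{rem:max}
Let $f$ be the maximum of finitely many tame functions $f_j$. If $f=f_j$ at a point then each outgoing slope of $f$ there is at least the corresponding slope of $f_j$. Along a compact interval, $f$ coincides locally with one of the $f_j$ outside a finite set. Hence an inequality $\Delta f\ge-c\,\omega$ may be checked at each point on the functions $f_j$ which attain the maximum there. In particular, the maximum of two $\sigma$-admissible functions is $\sigma$-admissible. Note also that if $f$ is $\sigma$-admissible and $s<\sigma$ then $f-s$ is $(\sigma-s)$-admissible.
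\end{Rem}

\begin{Exa}\label{exa:phi0}
Put $\kappa(s)=0$ for $|s|\le2$ and $\kappa(s)=|s|-\theta(|s|)$ for $|s|\ge2$. This function is of class $C^1$ and tends to infinity with $|s|$. Its second derivative is $1$ for $2<|s|<3$, where $\kappa\le\frac12$, and is $0$ for $|s|>3$. We claim that
\[
\varphi_0\coloneqq\Bigl(1-\frac\eps4\bigl(\kappa(x)+\kappa(y)\bigr)\Bigr)_+
\]
is a cutoff. Let $f$ be the expression in the outer parentheses. Its outgoing slopes have sum zero, because $\kappa$ is $C^1$ and $x$ and $y$ are harmonic. Over $M$ we have $f''\ge-\frac\eps4\omega$ by Lemma~\ref{lem:omega}, and $f\ge\frac34$ wherever $f''\neq0$. Thus $f$ and $\varphi_0$ are $\frac12$-admissible. The support of $\varphi_0$ is compact since $h$ is proper. Observe that $\varphi_0=1$ over the square.
\end{Exa}

\begin{Prop}\label{prop:pinwheel}
Let $\varphi$ be a cutoff and let $C$ be a curve. Every connected component of the open set $\{\varphi>0\}\subset C\an$ meets $h\inv(Q)$.
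\end{Prop}

\begin{proof}
Suppose that a component $U$ is contained in $h\inv(M)$. Choose a skeleton $\Gamma$ adapted to $\varphi$. Then $U=\tau\inv(U\cap\Gamma)$, and $\varphi$ vanishes on the boundary of $U\cap\Gamma$ in~$\Gamma$. All integrals below are taken over $U\cap\Gamma$. Put
\[
E=\int(\varphi')^2\qquad\text{and}\qquad I=\int\varphi^2\omega.
\]
Integrating by parts on each edge, we see that $E$ equals $-\int\varphi\varphi''$ minus the sum over all points of $\varphi$ times the sum of its outgoing slopes. Admissibility therefore gives
\begin{equation}\label{eq:energy1}
E\le\eps\int\varphi\,(\varphi-\sigma)_+\,\omega\le\eps I.
\end{equation}
On the other hand, $h$ is piecewise affine and its outgoing slopes have sum zero at every point of $U\cap\Gamma$. Hence $\int(\varphi^2\,\xi(h))'\cdot h'=0$. By Lemma~\ref{lem:omega} and the Cauchy--Schwarz inequality we get
\[
I=-2\int\varphi\varphi'\,(\xi(h)\cdot h')\le22\sqrt{EI},
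\]
so $I\le484E$. Since $484\eps<1$, comparison with \eqref{eq:energy1} yields $E=0$. Thus $\varphi$ is a positive constant on $U$, so $U$ is closed as well as open. It follows that $U=C\an$, which is impossible because $\varphi$ has compact support.
\end{proof}

\section{Deleting a curve}\label{sec:remove}
We now show that the support of a cutoff can be pushed off any given curve. We first build a subharmonic function near the curve, and then pass slowly from the cutoff to that function as we approach the curve.

\begin{Not}
In this section $\varphi$ is a $\sigma$-admissible cutoff with support $S$, and $V\subset\bbT$ is an integral closed subscheme of dimension one with normalization $C$. We put $L=V\an\cap S$, which is compact. We write $N\subset\bbT\an$ for the open set of points near which $h$ is constant. On every curve, $\omega$ vanishes over $N$.
\end{Not}

\begin{Lem}\label{lem:barrier}
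There is a tame function $\rho$ on an open neighborhood $O$ of $L$ in $\bbT\an$ such that:
\begin{enumerate}
\item $0\le\rho\le\sigma/2$, and $\Delta\rho\ge0$ over $M$;
\item $\rho\le\varphi$ on $L$;
\item $\rho>0$ on $(L\setminus N)\cap\{\varphi\ge\sigma\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose a skeleton $\Gamma$ of $\overline C{}\an$ adapted to $\varphi$. On a disc of $\overline C{}\an\setminus\Gamma$ without punctures we have $|z/z(b)-1|<1$ and $|w/w(b)-1|<1$, where $b$ is an $F$-point of the disc. These inequalities define an open subset of $\bbT\an$ on which $h$ is constant, so the disc maps into $N$. Therefore the set in (c) is contained in the image of the compact set $\Gamma\cap\{\varphi\ge\sigma\}$.

Fix a point $p$ of this compact set, and let $Z=\Gamma\cap\{\varphi\le\sigma/2\}$. The set $Z$ contains the retractions of the punctures, so it is nonempty. By Remark~\ref{rem:max} the function $(\varphi-\sigma/2)_+$ is a cutoff. By Proposition~\ref{prop:pinwheel}, the component of $\{\varphi>\sigma/2\}\subset C\an$ containing $p$ meets the open set $h\inv(Q)$. Choose an $F$-point $a$ in the intersection which is a smooth point of $V$. Then $\tau(a)$ and $p$ lie in the same component of $\Gamma\setminus Z$. Apply Lemma~\ref{lem:runge} with $D$ the divisor of the conductor of $C\to V$. We obtain a regular function $g$ on $V\setminus\{a\}$ with
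\[
|g(p)|>1\qquad\text{and}\qquad|g|<1\ \text{ on }V\an\cap\{\varphi\le\sigma/2\}.
\]
Being nonconstant, $g$ has a pole at $a$. Choose $R>0$ larger than every value of $\log|g|$ on the compact set $L\cap h\inv(M)$, which does not contain $a$.

Near a point of $L\setminus\{a\}$, lift $g$ to a regular function $\tilde g$ on a Zariski open subset of $\bbT$ and consider
\[
\rho_p\coloneqq\min\bigl((\log|\tilde g|)_+,R\bigr).
\]
The germ of this function at a point of $V\an$ does not depend on the lift, because the difference of two lifts has absolute value less than $1$ near that point. At points of $V\an\setminus\{a\}$ close to $a$ the germ is the constant $R$, and we use this constant as the germ at $a$. We have thus defined a section over the compact set $L$ of the sheaf of tame functions. Such a section extends to an open neighborhood of $L$. Near $L\cap h\inv(M)$ it is locally equal to $(\log|\tilde g|)_+$. After shrinking the neighborhood we therefore have $0\le\rho_p\le R$, and $\Delta\rho_p\ge0$ over $M$. Moreover $\rho_p$ is positive at $p$ and vanishes on $L\cap\{\varphi\le\sigma/2\}$.

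By compactness, a finite sum of the functions $\rho_p$ is positive on $\Gamma\cap\{\varphi\ge\sigma\}$. A small positive multiple $\rho$ of this sum satisfies (a) and (c). It also satisfies (b), since on $L$ it vanishes where $\varphi\le\sigma/2$ and is at most $\sigma/2$ elsewhere.
\end{proof}

\begin{Prop}\label{prop:remove}
Let $\Xi\subset\bbT\an\setminus V\an$ be compact and let $\eta>0$. There is a cutoff $\tilde\varphi\le\varphi$ which vanishes in a neighborhood of $V\an$ and satisfies $\tilde\varphi\ge\varphi-\eta$ on $\Xi$.
\end{Prop}

\begin{proof}
Take $\rho$ and $O$ as in Lemma~\ref{lem:barrier}. Choose $s>0$ such that $8s\le\sigma$ and $\rho>8s$ on the compact set $(L\setminus N)\cap\{\varphi\ge\sigma\}$. After shrinking $O$ we may assume that
\begin{equation}\label{eq:shrink}
\rho>8s\ \text{ on }(O\setminus N)\cap\{\varphi\ge\sigma\}
\qquad\text{and}\qquad
\rho<\varphi+s/2\ \text{ on }O.
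\end{equation}
Consider the following path of tame functions on $O$:
\[
f_\lambda=
\begin{cases}
(1-\lambda)\varphi+\lambda\rho & \text{for }0\le\lambda\le1,\\
\rho-(\lambda-1)\sigma & \text{for }1\le\lambda\le2.
\end{cases}
\]
Each $f_\lambda$ is $8s$-admissible. For $\lambda\ge1$ this holds because $\Delta\rho\ge0$ over $M$. For $\lambda\le1$ we have $\Delta f_\lambda\ge-\eps(1-\lambda)(\varphi-\sigma)_+\,\omega$ over $M$. At a point where the right-hand side is nonzero we have $\rho>8s$ by \eqref{eq:shrink}, and hence
\[
f_\lambda-8s\ge(1-\lambda)(\varphi-8s)\ge(1-\lambda)(\varphi-\sigma).
\]

The functions $\varphi$ and $\rho$ are bounded, so we can choose $0=\lambda_0<\dots<\lambda_m=2$ with $|f_{\lambda_j}-f_{\lambda_{j+1}}|\le s$ on $O$. Put $\psi_0=\varphi$ and $\psi_j=f_{\lambda_j}-s$ for $j\ge1$. Then every $\psi_j$ is $7s$-admissible, and on $O$ we have
\begin{equation}\label{eq:psi}
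\psi_j\le\varphi-s/2\ \text{ for }j\ge1,\qquad\psi_j-\psi_{j+1}\le2s,\qquad\psi_m<0.
\end{equation}

Let $q$ be a Laurent polynomial defining $V$, scaled so that $|q|<1$ on $S$, and put $u=\min(\log|q|,0)$. The function $u$ is tame outside $V\an$ and harmonic near $S\setminus V\an$. Let $O_1\subset O$ be a compact neighborhood of $L$. Since $u$ is bounded on $S\setminus O_1$ and on $\Xi$, we can choose $\delta>0$ such that $\delta|u|\le s/2$ on $S\setminus O_1$ and $\delta|u|\le\eta$ on $\Xi$. Define
\[
\tilde\varphi=
\begin{cases}
\displaystyle\max_{0\le j\le m}\,(\psi_j+2^{-j}\delta u)_+ & \text{on }O,\\[1ex]
(\varphi+\delta u)_+ & \text{on }\bbT\an\setminus O_1.
\end{cases}
\]
The two formulas agree on $O\setminus O_1$. Indeed, both give $0$ outside $S$, while on $(O\cap S)\setminus O_1$ the term with $j=0$ dominates the others by \eqref{eq:psi}. We have $\varphi+\delta u\le\tilde\varphi\le\varphi$, which gives the required bound on $\Xi$. Since $u$ tends to $-\infty$ along $V\an$, the function $\tilde\varphi$ vanishes near $V\an$. In particular it is tame everywhere.

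It remains to check that $\tilde\varphi$ is admissible, for which we use Remark~\ref{rem:max}. As $\tilde\varphi\ge0$, there is nothing to check where $\tilde\varphi=0$. Consider a point at which $\tilde\varphi=\psi_j+2^{-j}\delta u>0$, with $j=0$ if the point is outside $O$. This point lies in $S\setminus V\an$, so $u$ is harmonic near it. We claim that
\[
2^{-j}\delta|u|\le4s
\]
at this point. Outside $O$ this follows from the choice of $\delta$. Inside $O$ we have $j<m$ because $\psi_m<0$, and comparison of the $j$-th term with the next one gives $2^{-j-1}\delta|u|\le\psi_j-\psi_{j+1}\le2s$. This proves the claim, which says that $\psi_j\le\tilde\varphi+4s$ at our point. Over $M$ we conclude that
\[
\Delta(\psi_j+2^{-j}\delta u)=\Delta\psi_j\ge-\eps(\psi_j-7s)_+\,\omega\ge-\eps(\tilde\varphi-3s)_+\,\omega
\]
at this point. Hence $\tilde\varphi$ is $3s$-admissible.
\end{proof}

\begin{Rem}
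The parameter $\sigma$ decreases in Proposition~\ref{prop:remove}, but $\eps$ does not change. Only $\eps$ enters the proof of Proposition~\ref{prop:pinwheel}, and this is why the construction can be repeated indefinitely.
\end{Rem}

\section{Countable fields}\label{sec:examples}

\begin{Hyp}
In this section the field $k$ is countable and $K=k(t,z,w)$.
\end{Hyp}

\begin{Cons}
There are only countably many nonzero elements of $k(t)[z^{\pm1},w^{\pm1}]$. Enumerate the irreducible components of their zero loci in $\bbT$ as $V_1,V_2,\dots$. Let $\Xi\subset\bbT\an$ be the set of Gauss norms over the square $[-2,2]^2$. It is compact and connected, it misses every $V_n\an$, and it meets each of the four sets $h\inv(\overline Q_i)$.

Starting from the cutoff $\varphi_0$ of Example~\ref{exa:phi0} and applying Proposition~\ref{prop:remove} to $V_n$ with $\eta=2^{-n-1}$, we obtain cutoffs $\varphi_0\ge\varphi_1\ge\cdots$ such that $\varphi_n\ge\frac12$ on $\Xi$ and such that $S_n\coloneqq\supp\varphi_n$ misses $V_1\an,\dots,V_n\an$. Put
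\[
W_i\coloneqq h\inv(\overline Q_i)\cap\bigcap_{n\ge0}S_n\qquad(1\le i\le4).
\]
These sets are compact and nonempty. No nonzero element of $k(t)[z^{\pm1},w^{\pm1}]$ vanishes at any of their points. Hence each point of $W_i$ defines an absolute value on $K$, and $\log|f|$ is continuous and bounded on $W_i$ for every $f\in K^\times$.
\end{Cons}

\begin{Prop}\label{prop:no-separation}
Let $f\in K$ and $c_1,\dots,c_4\in k$. If $|f-c_i|<1$ on $W_i$ for each $i$, then $c_1=c_2=c_3=c_4$.
\end{Prop}

\begin{proof}
By compactness there exist $r<1$ and $n$ such that $f$ is regular on $S_n$ and
\begin{equation}\label{eq:close}
|f-c_i|<r\quad\text{on }S_n\cap h\inv(\overline Q_i)\qquad(1\le i\le4).
\end{equation}
Suppose that the $c_i$ are not all equal. The closed subsets $\Xi\cap\{|f-c_i|\le r\}$ of $\Xi$ are nonempty, and those belonging to different constants are disjoint. Since $\Xi$ is connected, they do not cover it. So the open subset of $\bbT\an$ on which $\varphi_n>0$ and $|f-c_i|>r$ for all $i$ is nonempty. Let $b$ be an $F$-point of this subset. There is an integral curve $V\subset\bbT$ through $b$ on which $f$ has the constant value $f(b)$ wherever it is defined. By Proposition~\ref{prop:pinwheel}, the space $V\an$ meets $\{\varphi_n>0\}\cap h\inv(Q_i)$ for some $i$. Then \eqref{eq:close} gives $|f(b)-c_i|<r$, which is a contradiction.
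\end{proof}

\begin{Not}
For a nonempty subset $I\subseteq\{1,2,3,4\}$ put
\[
\frakm_I=\Bigl\{f\in K\ \Big|\ |f|<1\text{ on }\bigcup_{i\in I}W_i\Bigr\}
\qquad\text{and}\qquad
A_I=k+\frakm_I.
\]
When $I=\{i\}$ we write $\frakm_i$ and $A_i$.
\end{Not}

\begin{Lem}\label{lem:rings}
Each $A_I$ is a one-dimensional local domain with maximal ideal $\frakm_I$, residue field $k$ and fraction field $A_I[1/t]=K$. Moreover $A_iA_j=K$ for $i\neq j$.
\end{Lem}

\begin{proof}
By the ultrametric inequality, $A_I$ is a ring and $\frakm_I$ is an ideal containing $t$ with quotient $k$. For $f\in\frakm_I$ we have $(1+f)\inv=1-f/(1+f)\in A_I$, so $A_I$ is local. If $0\neq f\in\frakm_I$ and $g\in K$ then $f^ng\in\frakm_I$ for large $n$, by compactness. Hence $A_I[1/f]=K$, and the only primes of $A_I$ are $0$ and $\frakm_I$.

The function $\log|t^3w^2|=2y-3$ is positive on $W_1$ and negative on $W_2\cup W_3$. By rotating, we find for any $i\neq j$ a monomial $f$ with $f\in\frakm_i$ and $1/f\in\frakm_j$. Then $A_iA_j\supseteq A_i[1/f]=K$.
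\end{proof}

\begin{Lem}\label{lem:two-rings}
Let $B_1$ and $B_2$ be one-dimensional local domains with the same fraction field $K$, and let $Y$ be obtained by gluing $\Spec B_1$ and $\Spec B_2$ along $\Spec K$. Then $Y$ is separated if and only if $B_1B_2=K$, and it is affine if and only if $B_1+B_2=K$.
\end{Lem}

\begin{proof}
The first assertion is the usual criterion for separatedness. If $Y$ is affine then $K/(B_1+B_2)=H^1(Y,\cO)$ vanishes. Conversely, suppose that $B_1+B_2=K$. Take a nonzero nonunit $b\in B_1$ and write $1/b=b_1+b_2$ with $b_i\in B_i$. Replacing $(b_1,b_2)$ by $(b_1-1,b_2+1)$ if necessary, we may assume that $b_2\in B_2^\times$. Then $1/b_2=b/(1-bb_1)$ is a global function on $Y$ whose nonvanishing locus is $\Spec B_2$. By symmetry $Y$ is quasi-affine. Every finite subset of a quasi-affine scheme lies in an affine open, so $Y$ is affine.
\end{proof}

\begin{Thm}\label{thm:counterexample}
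There are one-dimensional local $k$-subalgebras $B_1,B_2\subset K$, with residue field $k$ and fraction field $K$, such that:
\begin{enumerate}
\item $B_1B_2=K$ and $B_1+B_2\neq K$.
\item The three-point scheme $Y=\Spec B_1\cup\Spec B_2$ is separated and is not affine.
\item Identifying the two closed points of $Y$ gives a separated one-dimensional algebraic space over $k$ which has two points and is not a scheme.
\end{enumerate}
\end{Thm}

\begin{proof}
For nonempty $I\subseteq\{1,2,3,4\}$ let $X_I$ be obtained by gluing the schemes $\Spec A_i$ for $i\in I$ along $\Spec K$. It is separated by Lemma~\ref{lem:rings}. By Proposition~\ref{prop:no-separation}, a global function on $X_{\{1,2,3,4\}}$ takes the same value at all four closed points, so this scheme is not affine. Choose a minimal subset $I$ such that $X_I$ is not affine. It has at least two elements. Pick $i\in I$ and put $J=I\setminus\{i\}$. Then $X_J=\Spec R$, where $R=\bigcap_{j\in J}A_j$.

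Let $B_1=A_i$ and $B_2=A_J$. We have $A_iR=K$ because $X_I$ is separated, and we have $tR\subseteq A_J\subseteq R$. Hence $B_1B_2=K$. The inclusion $A_J\subseteq R$ gives a morphism $X_I\to Y$ under which the preimages of $\Spec B_1$ and $\Spec B_2$ are $\Spec A_i$ and $\Spec R$. This morphism is affine, so $Y$ cannot be affine. Parts (a) and (b) now follow from Lemma~\ref{lem:two-rings}.

For (c), let $B=B_1\times_kB_2$ and $U=\Spec B$. This local scheme has two generic points $\eta_1$ and $\eta_2$, which form the open subscheme $U^\circ=\Spec B[1/t]=\Spec(K\times K)$. Let $\iota$ be the involution of $U^\circ$ which exchanges the two factors. The diagonal and the graph of $\iota$ define an \'etale equivalence relation $U\sqcup U^\circ\to U\times_kU$. Since $B_1B_2=K$, each of the two copies of $\Spec K$ maps to $U\times_kU$ by a closed immersion. They are disjoint from each other and from the diagonal, so the equivalence relation is closed. The quotient $X$ is therefore a separated algebraic space. It has dimension one and has two points.

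The morphisms $\Spec B_i\to U\to X$ agree on $\Spec K$ and thus define a morphism $Y\to X$. Its base change to $U$ is $\Spec B_1\sqcup\Spec B_2\to U$, so it is finite. If $X$ were a scheme then it would be affine, since the only open neighborhood of its closed point is $X$ itself. Then $Y$ would be affine, contrary to (b).
\end{proof}

\section{Uncountable residue fields}\label{sec:uncountable}
We turn to the positive result. The main case is that of a scheme with finitely many points, where a pigeonhole argument provides uniform bounds. The general case follows by limit arguments.

\begin{Rec}\label{rec:rydh}
We use the following facts about quasi-compact quasi-separated algebraic spaces from \cite[Theorems~A, B, C and~8.1]{Rydh15}.
\begin{enumerate}
\item Every quasi-coherent module is a filtered colimit of finitely presented ones. Hence the same is true of quasi-coherent algebras.
\item Every such space receives a finite surjective morphism from a scheme.
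\item If the limit of a filtered inverse system with affine transition maps is affine, then so is some member of the system.
\item (Chevalley's theorem.) The target of a finite surjective morphism from an affine scheme is affine.
\end{enumerate}
The \emph{codimension} of a point of an algebraic space is the dimension of the local ring at any point above it in an \'etale chart.
\end{Rec}

\begin{Prop}\label{prop:finite}
A separated algebraic space $X$ with finitely many points, all of whose residue fields are uncountable, is an affine scheme.
\end{Prop}

\begin{proof}
By Recollection~\ref{rec:rydh}(b) and (d) we may assume that $X$ is a scheme. We use induction on the number of points. By Chevalley's theorem we may assume that $X$ is integral, with function field $K$. If $X$ has only one closed point then it is affine, so suppose that it has at least two. We will construct, for each closed point $p$, a global function which vanishes exactly at $p$. Its nonvanishing locus is affine by induction. So $X$ will be quasi-affine, and therefore affine since it is finite.

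Write $X\setminus\{p\}=\Spec A$ and $B=\cO_{X,p}$, and let $\frakm$ be the maximal ideal of $B$. By prime avoidance, every open subset of an affine scheme with finitely many points is principal. Hence $\Spec B$ is open in $X$, and its intersection with $\Spec A$ is the spectrum of a ring
\[
R=B[1/t]=A[1/s]\qquad\text{with }t\in\frakm\text{ and }s\in A.
\]
As $X$ is separated, we can write $1/t=\sum_{i=0}^nb_ic_i$ with $b_i\in B$ and $c_i\in A$.

Choose an uncountable set $\Lambda\subset B$ of elements with distinct residues. After passing to an uncountable subset and replacing $s$ by a power, we have $s\Lambda\subset A$. Choose $\ell\ge1$ such that $t^{\ell-1}/s^n\in B$, and put
\[
c(\lambda)=s^n\sum_{i=0}^n\lambda^ic_i^\ell\in A\qquad(\lambda\in\Lambda).
\]
By the Vandermonde determinant, any $n+1$ of the elements $c(\lambda)$ span the same $B$-module as the elements $s^nc_i^\ell$. The latter generate the unit ideal of $R$, so each prime of $R$ contains $c(\lambda)$ for at most $n$ values of $\lambda$. Discarding finitely many elements of~$\Lambda$, we may assume that every $c(\lambda)$ is a unit of $R$. Since $\Lambda$ is uncountable, there is an integer $a\ge0$ such that $t^a/c(\lambda)\in B$ for infinitely many $\lambda$. Let $e\in A\cap R^\times$ be the product of the $c(\lambda)$ over $n(a+1)+1$ such values of $\lambda$.

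Let $v$ be any valuation of $K$ which is nonnegative on $B$. We have $\min_iv(c_i)\le-v(t)$, and therefore $\min_iv(s^nc_i^\ell)\le-v(t)$. So all but at most $n$ of the factors of $e$ have valuation at most $-v(t)$, and every factor has valuation at most $a\,v(t)$. Hence
\[
v(e)\le na\,v(t)-(na+1)\,v(t)=-v(t).
\]
This shows that $1/(te)\in B[1/t]$ is integral over $B$. Consequently $t^mB[1/(te)]\subseteq B$ for some $m$, and so $e^{-(m+1)}\in tB$. Replacing $e$ by this power, we may assume that $1/e\in tB$.

The ring $A$ is semilocal, so there is an element $\mu\in A$ which lies in exactly those maximal ideals that do not contain $e$. Then $e^j+\mu\in A^\times$ for all $j\ge1$. For large $j$ we have $\mu/e^j\in\frakm$, and then
\[
(e^j+\mu)\inv=e^{-j}(1+\mu/e^j)\inv\in A^\times\cap\frakm
\]
is the required global function.
\end{proof}

\begin{Lem}\label{lem:spread}
Let $X$ be a quasi-compact separated algebraic space. Let $\Sigma$ be a finite set of points with uncountable residue fields, each of which has finitely many generizations. Then $\Sigma$ lies in an affine open subscheme of $X$.
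\end{Lem}

\begin{proof}
A domain with an uncountable quotient is uncountable, so we may enlarge $\Sigma$ and assume that it is stable under generization. Choose an \'etale surjection $U\to X$ with $U$ affine. Then $R=U\times_XU$ is affine too. The preimages of $\Sigma$ in $U$ and in $R$ are finite and stable under generization. Let $U_\Sigma$ and $R_\Sigma$ be the corresponding semilocalizations. Then $R_\Sigma=R\times_UU_\Sigma$ for both projections. So $X_\Sigma\coloneqq U_\Sigma/R_\Sigma$ is an algebraic space with set of points $\Sigma$, and $X_\Sigma\to X$ is an affine morphism. By Proposition~\ref{prop:finite}, the space $X_\Sigma$ is an affine scheme. By Recollection~\ref{rec:rydh}(a) and (c), the morphism $X_\Sigma\to X$ factors through a finitely presented morphism $Y\to X$ from an affine scheme $Y$.

The $X$-morphism $U_\Sigma\to Y$ extends to an affine open neighborhood $U'$ of $U_\Sigma$ in~$U$. The two resulting morphisms from $R'=U'\times_XU'$ to $Y$ agree on $R_\Sigma$, and hence on an open neighborhood $R''$ of $R_\Sigma$. The morphism $R'\setminus R''\to X$ is quasi-compact, so the closure of its image consists of specializations of points of the image. This closure therefore misses $\Sigma$. Let $X'$ be a quasi-compact open neighborhood of $\Sigma$ which misses the closure and is contained in the image of $U'$. Over $X'$ the morphism $U'\to Y$ descends to a section of $Y\to X$. Thus $X'$ is a closed subscheme of an open subscheme of $Y$, so it is a quasi-affine scheme. Its finite subset $\Sigma$ then lies in an affine open.
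\end{proof}

\begin{Lem}\label{lem:union}
Let a quasi-compact separated algebraic space $Y$ be the set-theoretic union of two closed subspaces $Y_1$ and $Y_2$, and let $\Sigma$ be a finite set of points of $Y$. If $\Sigma\cap Y_i$ lies in an affine open of $Y_i$ for $i=1,2$, then $\Sigma$ lies in an affine open of $Y$.
\end{Lem}

\begin{proof}
Put $Z=Y_1\cap Y_2$ and choose affine opens $U_i\subseteq Y_i$ containing $\Sigma\cap Y_i$. By prime avoidance we may shrink $U_2$ so that $U_2\cap Z\subseteq U_1$. Likewise, there is a function $f_1\in\cO(U_1)$ which vanishes on $(U_1\cap Z)\setminus U_2$ and at no point of $\Sigma$. Lift the restriction of $f_1$ to $U_2\cap Z$ to a function $f_2\in\cO(U_2)$. By prime avoidance for cosets of an ideal, we can choose $f_2$ so that it vanishes at no point of $\Sigma$. The principal opens $D(f_1)$ and $D(f_2)$ have the same intersection with $Z$, so their union is an open neighborhood of $\Sigma$ in $Y$. It receives a finite surjection from $D(f_1)\sqcup D(f_2)$, so it is affine by Chevalley's theorem.
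\end{proof}

\begin{Thm}\label{thm:uncountable}
Let $X$ be a separated algebraic space and let $\Sigma$ be a finite set of points with uncountable residue fields. If each point of $\Sigma$ has codimension at most one or has finitely many generizations, then $\Sigma$ lies in an affine open subscheme of $X$.
\end{Thm}

\begin{proof}
We may assume that $X$ is quasi-compact. Call a closed subspace $Y\subseteq X$ \emph{bad} if $\Sigma\cap Y$ is not contained in an affine open of $Y$. The intersection $Y$ of a chain of bad subspaces $Y_\alpha$ is bad. Indeed, suppose that $\Sigma\cap Y$ lies in an affine open of $Y$, and write this open as $U\cap Y$ with $U\subseteq X$ quasi-compact open. For all sufficiently small $Y_\alpha$ we have $\Sigma\cap Y_\alpha=\Sigma\cap Y$, and $U\cap Y_\alpha$ is affine by Recollection~\ref{rec:rydh}(c). This contradicts the badness of $Y_\alpha$.

Suppose that $X$ is bad. By Zorn's lemma there is a minimal bad subspace $Y$, and it is irreducible by Lemma~\ref{lem:union}. Generizations lift along \'etale morphisms, so a point of $Y$ of codimension at most one in $X$ has no generizations in $Y$ other than itself and the generic point. Hence every point of $\Sigma\cap Y$ has finitely many generizations in $Y$. By Lemma~\ref{lem:spread} the space $Y$ is not bad, which is a contradiction.
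\end{proof}

\begin{Cor}\label{cor:dichotomy}
The four conditions in Theorem~\ref{thm:c} are equivalent.
\end{Cor}

\begin{proof}
If $k$ is uncountable then (a), (b) and (c) hold by Theorem~\ref{thm:uncountable}. If $k$ is countable then the algebraic space of Theorem~\ref{thm:counterexample}(c) violates (a), and the scheme of Theorem~\ref{thm:counterexample}(b) violates (b) and (c).
\end{proof}

\end{document}
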